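\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Nonexistence and Hardness of Approximate Equilibria\\
in Weighted Congestion Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider approximate pure Nash equilibria ($\alpha$-PNE) of weighted
congestion games whose costs are polynomials of degree at most $d$.
Christodoulou, Gairing, Giannakopoulos, Po\c{c}as and Waldmann proved that such
equilibria can fail to exist for $\alpha=\Omega(\sqrt d/\ln d)$, and that
deciding their existence is NP-hard in the same range. We give short,
self-contained proofs of both results.

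Our example is an odd cycle on which each player wants to avoid her
predecessor. Its analysis needs no delicate choice of parameters, and it yields
a larger factor for every $d\ge2$. In particular it works for all
$\alpha<d/(2+\ln d)$, which is within a logarithmic factor of the known upper
bound $d$.

Hardness then follows by a direct reduction from \textsc{3-Sat}, with no
simulation of Boolean circuits.
\end{abstract}

\section{Introduction}

In a \emph{weighted congestion game}, each player selects a set of resources
and pays for each of them a price that increases with the total weight of its
users. These games are a basic model of routing and load balancing, yet they
need not have a pure Nash equilibrium (PNE). One therefore looks for an
\emph{$\alpha$-PNE}, an outcome in which nobody can divide her cost by more than
$\alpha$ by changing her own strategy. For polynomial costs of degree $d$, which
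factors $\alpha$ guarantee such an outcome? And when there is no guarantee, can
we recognize the games that have one?

\subsection{Related Work}

Exact equilibria exist when all weights are equal~\cite{Ros}, and when costs
are affine~\cite{FKS}. Weighted games without them appear
in~\cite{LO,FKS,GMV}. Dunkel and Schulz~\cite{DS} turned such an example into a
gadget, and proved that existence of an exact PNE is NP-hard to decide.

For polynomials of degree $d$, the factor known to guarantee existence was
lowered from $d!$~\cite{CFGS} to $d+1$~\cite{HKS,CGGS} and then to
$d$~\cite{CF,GP}. In the other direction, Hansknecht et al.~\cite{HKS} obtained
the lower bound $1.153$. The closest work to ours is that of Christodoulou et
al.~\cite{CGGPW}, which contains the best lower bound that we know of. Their
Theorem~1 gives games without $\alpha$-PNE for $\alpha<\alpha(d)$, where
\begin{equation}\label{eq:old}
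\alpha(d)=\sup_{\substack{n\in\mathbb N,\ k\in\{1,\dots,d\}\\ w,\beta\in[0,1]}}
\min\left\{\frac{1+n\beta(1+w)^d}{(1+nw)^k+n\beta},\
\frac{(1+w)^k+\beta w^d}{(nw)^k+\beta(1+w)^d}\right\},
\end{equation}
and shows that $\alpha(d)\ge\sqrt d/(2\ln d)$ for large $d$. The proof tunes all
four parameters as functions of $d$ and relies on a separate analytic lemma.
They derive NP-hardness by coupling the example to a game that evaluates a
Boolean circuit, and they ask whether the gap between $\sqrt d/\ln d$ and $d$ can
be narrowed.

\subsection{Our Results and Techniques}

In Section~\ref{sec:gadget} we construct games with no $\alpha$-PNE for every
$\alpha<\rho(d)$, where $\rho(d)$ is an explicit quantity that is at least
$d/(2+\ln d)$ (Theorem~\ref{th:main}). Since $\rho(d)>\alpha(d)$ for all
$d\ge2$, this contains the nonexistence theorem of~\cite{CGGPW}, small degrees
included. The comparison with~\eqref{eq:old} is made in the appendix, and our
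proofs do not depend on it.

The example of~\cite{CGGPW} has one heavy player and many light ones. The light
players meet the heavy player all together on a resource of low degree, and one
at a time on resources of degree $d$. We keep this arrangement, but replace the
heavy player by a \emph{chain} of players of increasing weight. A long chain
creates as much slack as we wish. The common resource can then be linear, and
the number of light players only has to lie between two exponentials with
different bases. This removes the tuning of parameters, and with it the square
root. Two further ingredients are standard: encoding an edge of a cut game by a
pair of resources (cf.~\cite{ARV}), and the use of geometric weights and
coefficients (see, e.g.,~\cite{CGGS} and~\cite[Theorem~5]{CGGPW}).

In Section~\ref{sec:hard} we reprove that any game without an $\alpha$-PNE makes
the existence problem NP-hard (Theorem~\ref{th:hard}). From
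\cite[Lemma~2]{CGGPW} we borrow the idea of switching such a game off by letting
a heavy player drive its players to an outside option. We apply it once per
clause, so that no circuit gadget is needed. The results of~\cite{CGGPW} on
unweighted games and on non-polynomial costs are outside our scope.

\section{Model and Notation}

A \emph{polynomial congestion game of degree $d$} has finitely many players and
resources. Player $i$ has a weight $w_i>0$ and a nonempty family $S_i$ of sets
of resources, her \emph{strategies}. The cost function $c_e$ of resource $e$ is
a polynomial of degree at most $d$ with nonnegative coefficients. In a
\emph{profile} $\mathbf s=(s_i)_i$, the \emph{load} of $e$ is
$x_e=\sum_{i:\,e\in s_i}w_i$, and player $i$ pays
$C_i(\mathbf s)=\sum_{e\in s_i}c_e(x_e)$. For $\alpha\ge1$, a move of player $i$
to $s_i'\in S_i$ is \emph{$\alpha$-improving} if
$C_i(\mathbf s)>\alpha\,C_i(s_i',\mathbf s_{-i})$. A profile with no such move
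is an \emph{$\alpha$-PNE}. A $1$-PNE is called \emph{exact}.

For a given degree $d$, and for $w\in[0,1]$ and $r\ge0$, we write
\[
K=(1+w)^d,\qquad f(w,r)=\frac{K+rw^d}{1+rK},\qquad
\rho(d)=\max_{w\in[0,1]}f(w,w).
\]

\paragraph{Computational Complexity}
The parameters $d$ and $\alpha$ are constants. An input lists the strategies,
together with rational weights and coefficients. As in~\cite{CGGPW}, we call
$\alpha$ \emph{polynomial-time computable} if one can test in polynomial time
whether a given rational exceeds it. The only outside facts we use are that
\textsc{3-Sat} is NP-hard~\cite{Cook} and that counting the satisfying
assignments of a 3-CNF formula is \#P-hard~\cite{Val}.

\section{The Nonexistence Gadget}\label{sec:gadget}

Every player in our game has two strategies: she chooses the \emph{left} or the
\emph{right} side. A \emph{link} among a set of players is a pair of resources
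with the same cost function, one on each side. A player uses, from each link to
which she belongs, the resource on her side.

Fix $w\in(0,1)$, $r>0$, a positive integer $n$ and an even integer $m\ge2$.
There are $n$ \emph{light players} of weight $1$, and $m$ \emph{chain players}
$1,\dots,m$, where player $i$ has weight $w^{-i}$. The links are as follows (see
Figure~\ref{fig}).
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
Members & Cost function\\ \hline
a light player and player $1$ (one link per light player) & $\frac rn\,(wx)^d$\\
players $i-1$ and $i$, for $i=2,\dots,m$ & $r^i\,(w^ix)^d$\\
player $m$ and all light players (the \emph{closing link}) & $r^{m+1}w^m\,x$
\end{tabular}
\end{center}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[p/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[p] (a) at (2.2,0) {$1$};
\node[p] (b) at (4,0) {$2$};
\node (c) at (5.8,0) {$\cdots$};
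\node[p] (z) at (7.6,0) {$m$};
\foreach \y in {-0.6,-0.2,0.2,0.6}{\fill (0,\y) circle (2pt); \draw (0,\y)--(a);}
\draw (a)--(b)--(c)--(z);
\draw[dashed] (0,0) ellipse (0.35 and 0.9);
\draw[dashed] (z)--(7.6,1.3)--node[above]{\small closing link}(0,1.3)--(0,0.9);
\node[left] at (-0.4,0) {\small $n$ light players};
\end{tikzpicture}
\caption{The links of the gadget. Solid links have degree $d$, and the dashed
one is linear.}\label{fig}
\end{figure}

\begin{theorem}\label{th:main}
Let $d\ge2$ be an integer. For every $\alpha$ with $1\le\alpha<\rho(d)$, some
polynomial congestion game of degree $d$ has no $\alpha$-PNE. Moreover,
\[
\rho(d)\ge\frac{d}{2+\ln d}.
\]
\end{theorem}

For $d=2,3,4$, the choice $w=1/3$ shows that $\rho(d)$ exceeds $1.139$, $1.331$
and $1.541$, respectively. The values of $\alpha(d)$ reported in~\cite{CGGPW}
are about $1.054$, $1.107$ and $1.153$. For $d=100$ the bound rises from about
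$2.5$ to more than $15$.

\begin{proof}
Since $f(0,0)=f(1,1)=1$, there is a $w\in(0,1)$ with $f(w,w)>\alpha$. By
continuity, $f(w,r)>\alpha$ for some $r>w$. Put $n=\lceil(rw)^{-m/2}\rceil$. As
$r>w$, both $nw^m$ and $1/(nr^m)$ tend to $0$ when $m\to\infty$. So we can fix
an even $m$ such that
\begin{equation}\label{eq:small}
nw^m+\frac{K}{nr^m}<\frac w\alpha .
\end{equation}
We find an $\alpha$-improving move in each profile of the resulting game.

\medskip
\emph{\underline{Case 1:} Some light player is on the same side as player $m$.}
She pays at least $r^{m+1}$ on the closing link. After switching sides, she has
load at most $n$ on that link and at most $1+1/w$ on her link with player~$1$.
By~\eqref{eq:small}, her new cost is at most
\[
r^{m+1}w^mn+\frac{rK}{n}
=r^{m+1}\left(nw^m+\frac{K}{nr^m}\right)<\frac{r^{m+1}}{\alpha}.
\]

\emph{\underline{Case 2:} All light players are on the side opposite to player
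$m$.} Regard them together as ``player $0$''. As $m$ is even, the sides cannot
alternate along $0,1,\dots,m$. Hence some chain player $i$ is on the same side
as $i-1$. Her link with $i-1$ (or her $n$ such links together, if $i=1$) costs
her $r^iK$ now, and $r^i$ after switching.

She belongs to just one other link, and on either side it costs her between
$r^{i+1}w^d$ and $r^{i+1}K$. Indeed, for $i<m$ these are the only two possible
values. For $i=m$ the cost is between $r^{m+1}$ and $r^{m+1}(1+nw^m)$, and
$1+nw^m\le1+w\le K$ by~\eqref{eq:small}. Switching therefore divides her cost by
at least
\[
\frac{r^iK+r^{i+1}w^d}{r^i+r^{i+1}K}=f(w,r)>\alpha .
\]
Thus the game has no $\alpha$-PNE.

\medskip
For the bound on $\rho(d)$, take $w=d^{1/d}-1\in(0,1)$, so that $K=d$. Since
$e^y\le1+y+y^2$ on $[0,1]$, we have $dw\le\ln d+(\ln d)^2/d\le\ln d+1$. Hence
$\rho(d)\ge d/(1+dw)\ge d/(2+\ln d)$.
\end{proof}

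\section{Hardness of Existence}\label{sec:hard}

Let $\mathcal G$ be any polynomial congestion game of degree $d\ge2$ with no
$\alpha$-PNE. We use one copy of $\mathcal G$ for each clause of a formula, and
arrange that a true literal switches this copy off.

\paragraph{Structural Properties of $\mathcal G$}
The absence of an $\alpha$-PNE is witnessed by finitely many strict
inequalities, one per profile, so it survives small changes to the players'
costs. We may therefore assume that all weights and coefficients are rational.
For the same reason, we may add three new resources $e_1,e_2,e_3$ to every
strategy of every player, each with cost $\varepsilon x$ for a small rational
$\varepsilon>0$. Having done so, fix an integer $M$ such that all players pay
less than $M/\alpha$ in all profiles of $\mathcal G$, and an integer $H$ with
$\varepsilon H>\alpha M$.

\paragraph{Translation to Congestion Game}
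Given a 3-CNF formula $\varphi$, define the game $\mathcal G_\varphi$ as follows.
\begin{itemize}
\item Each clause $\kappa$ has its own copy $\mathcal G_\kappa$ of $\mathcal G$.
Each player of the copy gets one more strategy, her \emph{exit}, which consists
of a private resource of constant cost $M$.
\item Each variable $v$ has a player of weight $H$, with one strategy for each
literal $\ell\in\{v,\neg v\}$. This strategy contains the resource $e_j$ of
$\mathcal G_\kappa$ whenever $\ell$ is the $j$-th literal of $\kappa$. We pad her
two strategies with new resources of cost $\varepsilon x$, each used in only one
strategy, so that they are distinct and have equal size.
\end{itemize}
The choices of the variable players define a truth assignment. No resource is
available to two variable players.

\begin{theorem}\label{th:hard}
Let $d\ge2$ and $\alpha\ge1$, and suppose that some polynomial congestion game of
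degree $d$ has no $\alpha$-PNE. Then the $\alpha$-PNE of $\mathcal G_\varphi$ are
all exact, and they are in bijection with the satisfying assignments of
$\varphi$. Consequently, deciding whether a polynomial congestion game of degree
$d$ has an $\alpha$-PNE is NP-hard. It is NP-complete when $\alpha$ is
polynomial-time computable.
\end{theorem}

\begin{proof}
Fix the strategies of the variable players.

\medskip
\emph{\underline{Case 1:} Some clause $\kappa$ is false.}
Then no variable player uses a resource of $\mathcal G_\kappa$. If a player of
$\mathcal G_\kappa$ exits, she pays $M$, whereas any of her original strategies
would cost less than $M/\alpha$, because costs are nondecreasing in the load. If
none of them exits, they form a profile of $\mathcal G$, and again one of them
has an $\alpha$-improving move. So this assignment does not extend to an
$\alpha$-PNE.

\medskip
\emph{\underline{Case 2:} All clauses are true.}
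In each copy, one of $e_1,e_2,e_3$ carries a variable player. Every original
strategy of a clause player thus costs at least $\varepsilon H>\alpha M$, and in
an $\alpha$-PNE all clause players must exit. When they all do, none of them
gains by returning. Each variable player is then alone on her resources under
either of her strategies, so the two cost her the same. Hence this assignment
extends to exactly one $\alpha$-PNE, which is exact.

\medskip
Since $\mathcal G$, $M$ and $H$ do not depend on $\varphi$, the game
$\mathcal G_\varphi$ can be built in polynomial time, which gives NP-hardness.
For membership in NP, guess a profile and compare the improvement factor of each
move with $\alpha$.
\end{proof}

Together, the two theorems extend Corollaries~1 and~2 of~\cite{CGGPW} from
$\alpha(d)$ to $\rho(d)$.

\begin{corollary}
Fix integers $d\ge2$ and $k\ge1$, and a real $\alpha\in[1,\rho(d))$. For
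polynomial congestion games of degree $d$, it is NP-hard to decide whether there
are at least $k$ distinct $\alpha$-PNE, and \#P-hard to count the $\alpha$-PNE.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:hard} to the game of Theorem~\ref{th:main}. The bijection
gives the counting claim. For the first claim, add $k$ unused variables to
$\varphi$, which multiplies the number of satisfying assignments by $2^k$.
\end{proof}

\section{Discussion and Future Directions}

Theorem~\ref{th:main} and the existence of $d$-PNE~\cite{CF} place the threshold
for guaranteed existence between $d/(2+\ln d)$ and $d$. We leave the remaining
logarithmic factor open. In our gadget it arises because a single predecessor
must raise the cost of a link by a factor $(1+w)^d>\alpha$, which forces
$w>(\ln\alpha)/d$, while the analysis also needs $\alpha<1/w$.

A second question concerns size. Our number of light players is exponential in
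the length of the chain. This is harmless for fixed $d$ and $\alpha$, but it
would be interesting to reach $\Omega(d/\ln d)$ with a number of players that is
polynomial in $d$.

\appendix
\section{Comparison with the Earlier Bound}

Nothing above relies on this appendix. Its purpose is to confirm that
Theorem~\ref{th:main} covers the whole range~\eqref{eq:old}. Because the
inequality below is strict, a single one of our games serves for all
$\alpha\le\alpha(d)$.

\begin{lemma}
For every integer $d\ge2$ we have $\alpha(d)<\rho(d)$.
\end{lemma}

\begin{proof}
At $w=0$, the function $f(w,w)$ has value $1$ and derivative $d-1$. Thus
$\rho(d)>1$, and we may assume $\alpha(d)>1$. Let $1<a<\alpha(d)$, take
parameters for which both ratios in~\eqref{eq:old} are at least $a$, and put
$t=nw\ge w$. Clear the denominators, and add $at$ times the second inequality to
the first:
\begin{equation}\label{eq:sum}
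1+at(1+w)^k+n\beta\,(K+aw^{d+1})\ \ge\
a(1+t)^k+a^2t^{k+1}+n\beta\,a\,(1+awK).
\end{equation}
As $w\le\min\{1,t\}$,
\[
t\bigl[(1+w)^k-w^k\bigr]=t\sum_{j=0}^{k-1}(1+w)^jw^{k-1-j}
\le t\sum_{j=0}^{k-1}(1+t)^j=(1+t)^k-1,
\]
and so $1+t(1+w)^k\le(1+t)^k+t^{k+1}$. Since $a>1$, the terms without $\beta$
in~\eqref{eq:sum} have a strictly smaller sum on the left than on the right.
Therefore $K+aw^{d+1}>a(1+awK)$, that is, $f(w,aw)>a$.

The function $f$ is strictly decreasing in $r$, because $w^d<K^2$. Hence
$a<\rho(d)$, and $\alpha(d)$ is finite. Letting $a\to\alpha(d)$, compactness
gives a $w\in[0,1]$ with $f(w,\alpha(d)w)\ge\alpha(d)>1$. This $w$ is nonzero,
so $\rho(d)\ge f(w,w)>f(w,\alpha(d)w)\ge\alpha(d)$.
\end{proof}

The estimate of~\cite{CGGPW} for the quantity~\eqref{eq:old} itself is no longer
needed, but it too can be checked quickly. For large $d$, take $w=d^{1/d}-1$,
$k=\lceil\ln d\rceil$, $n=\lfloor1/(kw)\rfloor\sim d/(\ln d)^2$ and
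$\beta=3/(2d\sqrt n)$. Then $K=d$, $(1+nw)^k\le e$ and
$(nw)^k\le k^{-k}\le1/d$. The two ratios are therefore at least
$(\frac3{2e}-o(1))\sqrt n$ and $(\frac23-o(1))\sqrt n$, and both eventually
exceed $\sqrt d/(2\ln d)$.

\end{document}
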